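\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Cent}{C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title[Groups with Large Conjugacy Probability]{A Short Proof of the
Classification of Finite Groups with Conjugacy Probability at least One Quarter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Conjugacy probability, centralizer, orthogonality relations}

\begin{abstract}
For a finite group $G$, write $\kappa(G)$ for the proportion of ordered pairs
of elements of $G$ that lie in a common conjugacy class. Blackburn, Britnell
and Wildon determined all groups with $\kappa(G)\ge 1/4$, using Frobenius
groups, Thompson's nilpotence theorem, and the Feit--Thompson theorem on
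self-centralizing subgroups of order~$3$. This paper gives a short proof that
needs none of these. The normal subgroup previously supplied by the
Feit--Thompson theorem is obtained from the case of equality in the
Cauchy--Schwarz inequality, applied to a single character.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $G$ be a finite group. Its \emph{conjugacy probability} $\kappa(G)$ is the
proportion of pairs $(g,h)\in G\times G$ for which $g$ is conjugate to $h$.
The class of $g$ has $|G|/|\Cent_G(g)|$ elements, and so
\begin{equation}
\label{eq:kappa}
\kappa(G)=\frac{1}{|G|}\sum_{g\in G}\frac{1}{|\Cent_G(g)|}.
\end{equation}
Write $\mu(S)=|S|/|G|$ for the \emph{density} of a subset $S$ of $G$. A class
with centralizer order $c$ has density $1/c$ and contributes $1/c^2$
to~\eqref{eq:kappa}.

\subsection{The classification}

Our purpose is to give a simpler proof of the following theorem of Blackburn,
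Britnell and Wildon \cite[Theorem~1.3]{BBW}.

\begin{theorem}
\label{thm:main}
The non-trivial finite groups $G$ with $\kappa(G)\ge 1/4$ are, up to
isomorphism, exactly the following:
\begin{enumerate}
\item[(i)] the groups of order $2$, $3$ or $4$;
\item[(ii)] $A_4$, $S_4$, $A_5$ and the non-abelian group $C_7\rtimes C_3$ of
order $21$;
\item[(iii)] the groups $A\rtimes C_2$ in which $A\neq 1$ is abelian of odd
order and the generator of $C_2$ inverts every element of $A$.
\end{enumerate}
\end{theorem}

The substantial case is the one in which $G$ has a centralizer of order~$3$.
Here column orthogonality gives either a normal subgroup of index~$3$, or a
character $\varphi$ taking the values $0$ and $\pm1$ on all elements with
centralizer order at most~$5$. In the second case the Cauchy--Schwarz
inequality forces $\varphi$ to be constant on the other elements, which
therefore form a normal subgroup. One elementary lemma then identifies $G$ in
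every case.

Apart from the first facts of character theory, recalled in
\S\ref{sec:preliminaries}, we use only that $\Aut(A_4)\cong S_4$ and that a
simple group of order $60$ is isomorphic to $A_5$. No result of \cite{BBW} is
assumed.

\subsubsection*{Background.}
The proof in \cite{BBW} uses majorization to show that, if $|G|>4$, the
increasing list of centralizer orders begins with $(2)$, $(3,3)$, $(3,4,4)$ or
$(3,4,5,5)$. It then studies how $\kappa$ behaves for quotients and for
Frobenius groups, and appeals to Frobenius' theorem on kernels, to Thompson's
theorem \cite{Thompson} that these kernels are nilpotent, and to the
description by Feit and Thompson \cite{FeitThompson} of all finite groups with
a self-centralizing subgroup of order~$3$. Its authors remark that Herzog's
classification \cite{Herzog} of the simple groups with a centralizer of order
at most $4$ could have been used instead. The other results of \cite{BBW}, on
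small values of $\kappa$, isoclinism and symmetric groups, are independent of
Theorem~\ref{thm:main} and are not considered here.

We keep from \cite{BBW} the plan of sorting groups by their smallest
centralizers, and the same four patterns arise. The elimination of $C_4$ and
$C_{10}$ in Lemma~\ref{lemma:index3} also comes from that paper. Several other
ingredients are classical, and we include their proofs. The calculation with
a fixed-point-free automorphism of order $3$ in Lemma~\ref{lemma:index3} goes
back to Burnside \cite[pp.~90--91]{Burnside}; see also Neumann \cite{Neumann}.
The three characters in the proof of Lemma~\ref{lemma:character} are familiar
from Brauer's work \cite{Brauer} on groups whose order is divisible just once
by a prime, and the proof in \cite{FeitThompson} is itself character-theoretic.
Proposition~\ref{prop:involution} is also well known.

What appears to be new is the use of equality in the Cauchy--Schwarz inequality
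in Proposition~\ref{prop:kernel}, together with the reduction of all four
groups in Theorem~\ref{thm:main}(ii) to Lemma~\ref{lemma:index3}.

\subsection{Structure of the paper}

The two lemmas we need are proved in \S\ref{sec:preliminaries}, and
Theorem~\ref{thm:main} is deduced in \S\ref{sec:proof}. In \S\ref{sec:final}
we comment on the reach of the method.

\section{Preliminaries for the proof of Theorem~\ref{thm:main}}
\label{sec:preliminaries}

The first lemma is our means of recognizing groups. We write $a^y=y^{-1}ay$.

\begin{lemma}
\label{lemma:index3}
Let $K$ be a normal subgroup of index $3$ in a finite group~$H$. Suppose that
$|\Cent_H(x)|=3$ for some $x\in H\setminus K$, and that $|\Cent_H(k)|\le 12$
for some $k\in K$. Then $H$ is isomorphic to $C_3$, $A_4$ or $C_7\rtimes C_3$.
\end{lemma}

\begin{proof}
The classes of $x$ and $x^{-1}$ have size $|K|$ and lie in $xK$ and $x^{-1}K$,
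so they fill these cosets. Thus every element outside $K$ has order~$3$. For
$a\in K$ and $y\notin K$, expanding $(ay^{-1})^3=(ay)^3=1$ gives
\[ a^{-1}=a^y a^{y^{-1}}=a^{y^{-1}}a^y . \]
Hence $a$ commutes with $a^y$. If $g\in K$ then
$(a^g)^{-1}=a^{xg}a^{x^{-1}g}$ with $xg$, $x^{-1}g\notin K$, so $a$ commutes
with $a^g$ as well. Therefore each element of $K$ commutes with all its
conjugates in $H$.

If $K=1$ there is nothing more to prove. Otherwise we may take $k\ne 1$, since
if $k=1$ then $|H|\le 12$ and any element of $K$ will serve. The class $k^H$
generates an abelian normal subgroup $A\le K$. We have
$|A|\le|\Cent_H(k)|\le 12$ and
\[ 3|K|=|k^H|\,|\Cent_H(k)|<12|A|, \]
so $|K:A|<4$. As $x$ centralizes no non-identity element of $K$, counting
its orbits gives $|K|\equiv|A|\equiv 1 \pmod 3$. Hence $K=A$, and $K$ is
abelian of order $4$, $7$ or $10$. It is not $C_4$ or $C_{10}$, whose unique
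involution would be centralized by $x$. So $K$ is $C_2\times C_2$ or $C_7$,
and $H=K\rtimes\langle x\rangle$ is $A_4$ or $C_7\rtimes C_3$.
\end{proof}

For the second lemma we recall some textbook facts about complex characters
(see \cite{Isaacs}). The set $\Irr(G)$ of irreducible characters is orthonormal
and is permuted by Galois conjugation. The sum
$\sum_{\theta\in\Irr(G)}\theta(g)\overline{\theta(h)}$ is $|\Cent_G(g)|$ if $g$
and $h$ are conjugate, and is $0$ otherwise. For any character $\theta$, the
set $\{g:\theta(g)=\theta(1)\}$ is a normal subgroup, its kernel. Finally, if
$\theta$ is integer-valued and the order of $g$ is a power of a prime $p$, then
\begin{equation}
\label{eq:congruence}
\theta(g)\equiv\theta(1)\pmod p .
\end{equation}
Indeed, $\theta(g)$ is a sum of $\theta(1)$ powers of a root of unity
$\zeta\ne1$ of $p$-power order, and $(1-\zeta)\Z[\zeta]\cap\Z=p\Z$.

\begin{lemma}
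\label{lemma:character}
Let $x$ be an element of order $3$ in a finite group $G$, with
$|\Cent_G(x)|=3$, and let $X$ be its class. Then one of the following holds.
\begin{enumerate}
\item[(a)] Some normal subgroup of index $3$ in $G$ does not contain $x$.
\item[(b)] No class other than $X$ has centralizer order $3$, and $G$ has an
integer-valued character $\varphi$ with
\[ \sum_{g\in G}\varphi(g)=0,\qquad \sum_{g\in G}\varphi(g)^2=2|G|. \]
This character is $0$ on $X$, is $\pm1$ on every class with centralizer order
$4$ or~$5$, and has the same value on all classes with centralizer order~$4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta\in\Irr(G)$ we have $\theta(x)=u+ve^{2\pi i/3}$ with $u,v\in\Z$.
Thus $|\theta(x)|^2=(u+v)^2-3uv$ is a non-negative integer other than~$2$.
These integers have sum $3$, so exactly two non-trivial irreducible characters
$\chi$ and $\psi$ are non-zero at $x$, and $|\chi(x)|=|\psi(x)|=1$. By column
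orthogonality,
\begin{equation}
\label{eq:columns}
1+\overline{\chi(x)}\chi(g)+\overline{\psi(x)}\psi(g)=0
\qquad\text{for all $g\notin X$.}
\end{equation}

Suppose that one of the two values, say $\chi(x)$, is not real. Then
$\psi=\overline{\chi}$. Taking $g=1$ in~\eqref{eq:columns} shows that $\chi(1)$
times the integer $\chi(x)+\overline{\chi(x)}$ is $-1$, so $\chi$ is linear.
The linear character $\chi^3$ has value $1$ at $x$, so it is neither $\chi$ nor
$\psi$, and must be trivial. The kernel of $\chi$ is therefore as in~(a).

Otherwise both values are $\pm1$, and $g=1$ in~\eqref{eq:columns} shows that
their signs differ. Say $\chi(x)=1$ and $\psi(x)=-1$, so that $\psi=\chi+1$
outside $X$. Being the only non-trivial irreducible character with value $1$ at
$x$, the character $\chi$ is fixed by Galois conjugation, and so is
integer-valued. Put $\varphi=\chi+\psi$. This character is $0$ on $X$ and
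equals $2\chi+1$ elsewhere, and the two sums in (b) follow from orthonormality.

If $g\notin X$ and $|\Cent_G(g)|\le5$, then column orthogonality gives
\[ 1+\chi(g)^2+(\chi(g)+1)^2\le 5 . \]
Hence $\chi(g)\in\{0,-1\}$ and $\varphi(g)=\pm1$. We cannot have
$|\Cent_G(g)|=3$, for then~\eqref{eq:congruence} would give
$\chi(g)\equiv\chi(1)\equiv\chi(x)=1\pmod 3$. If $|\Cent_G(g)|=4$ then
$\chi(g)\equiv\chi(1)\pmod 2$, which determines $\chi(g)$, and hence
$\varphi(g)$, independently of $g$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We first check the listed groups. Those in (i) are abelian, with
$\kappa(G)=1/|G|$. In (iii), the generator of $C_2$ has centralizer order $2$,
so its class alone contributes $1/4$. For (ii) we have the following values.
\[
\begin{array}{c|cccc}
G & A_4 & C_7\rtimes C_3 & S_4 & A_5\\ \hline
\text{centralizer orders} & 3,3,4,12 & 3,3,7,7,21 & 3,4,4,8,24 & 3,4,5,5,60\\
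\kappa(G) & 7/24 & 13/49 & 73/288 & 457/1800
\end{array}
\]

For the converse, suppose that $\kappa(G)\ge1/4$ and $|G|>4$. The term for the
identity in~\eqref{eq:kappa} is less than $1/4$, so some other term exceeds
$1/4$. Thus some non-identity element has centralizer order $2$ or $3$.

\subsection{A centralizer of order two}

\begin{proposition}
\label{prop:involution}
If $|G|>2$ and $|\Cent_G(t)|=2$ for some $t\in G$, then $G$ is one of the
groups in Theorem~\ref{thm:main}\textup{(iii)}.
\end{proposition}

\begin{proof}
The class $T$ of $t$ consists of $|G|/2$ involutions. Let $A=G\setminus T$.
If $u$, $v$ and $uv$ all lay in $T$, then $u$ and $v$ would commute, giving
$u=v$ and $uv=1\notin T$. So for each $u\in T$ we have $uT\subseteq A$, whence
$uT=A$ and $uA=T$. Writing any $a\in A$ as $tv$ with $v\in T$, we find that
$aA=tT=A$ and $a^t=vt=a^{-1}$. Thus $A$ is a subgroup of index $2$ on which
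inversion is an automorphism, so $A$ is abelian. Its order is odd, because an
involution in $A$ would commute with~$t$.
\end{proof}

\subsection{A centralizer of order three}

From now on we may assume that no centralizer has order $2$. Fix an element $x$
with centralizer order $3$, and let $X$ be its class. We shall twice use the
following consequence of~\eqref{eq:kappa}: a non-empty set $S$ that contributes
at least $\mu(S)/12$ to $\kappa(G)$ contains an element with centralizer order
at most~$12$.

Suppose that Lemma~\ref{lemma:character}(a) holds, and let $K$ be the normal
subgroup it provides. The classes of $x$ and $x^{-1}$ fill the two other cosets
of $K$ and contribute $2/9$. So $K$ contributes at least
$1/4-2/9=\mu(K)/12$, and Lemma~\ref{lemma:index3} shows that $G$ is $A_4$ or
$C_7\rtimes C_3$.

We may therefore assume that Lemma~\ref{lemma:character}(b) holds. Let $G$ have
$r$ classes with centralizer order $4$ and $s$ classes with centralizer
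order~$5$, and let $B$ be the union of these $r+s$ classes. The set
$R=G\setminus(X\cup B)$ consists of the elements with centralizer order at
least $6$, and contains the identity.

\begin{proposition}
\label{prop:kernel}
The set $R$ is a normal subgroup of $G$. Either $(r,s)=(2,0)$ and $|G:R|=6$, or
$(r,s)=(1,2)$ and $|G:R|=60$.
\end{proposition}

\begin{proof}
We have $\mu(R)=\frac23-\frac r4-\frac s5>0$ and
\[
\frac14\le\kappa(G)\le\frac19+\frac r{16}+\frac s{25}+\frac{\mu(R)}6
=\frac29+\frac r{48}+\frac s{150}.
\]
That is, $15r+12s<40$ and $75r+24s\ge100$. The first inequality bounds $s$ by
$3$, $2$, $0$ for $r=0$, $1$, $2$ respectively, and excludes $r\ge3$. The
second then leaves only $(r,s)=(2,0)$ and $(1,2)$.

Let $\varphi$ be as in Lemma~\ref{lemma:character}(b), and put
$\sigma=|G|^{-1}\sum_{g\in B}\varphi(g)$. Since $\varphi$ is $0$ on $X$ and
$\pm1$ on $B$,
\[
\frac1{|G|}\sum_{g\in R}\varphi(g)=-\sigma,\qquad
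\frac1{|G|}\sum_{g\in R}\varphi(g)^2=2-\mu(B).
\]
The Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:CS}
\sigma^2\le\mu(R)\bigl(2-\mu(B)\bigr),
\end{equation}
with equality only if $\varphi$ is constant on $R$.

If $(r,s)=(2,0)$, the right-hand side of~\eqref{eq:CS} is
$\frac16\cdot\frac32=(\frac12)^2$. Since $\varphi$ has the same value on both
classes in $B$, we have $|\sigma|=\frac12$.

If $(r,s)=(1,2)$, the right-hand side is
$\frac1{60}\cdot\frac{27}{20}=(\frac3{20})^2$. Here
$\sigma=\pm\frac14\pm\frac15\pm\frac15$, and every choice of signs gives
$|\sigma|\ge\frac3{20}$.

So equality holds in both cases, and $\varphi=\varphi(1)$ throughout $R$. We
have $\varphi(1)\ge2$, since $\varphi$ is not irreducible, whereas
$|\varphi|\le1$ outside $R$. Hence $R$ is the kernel of $\varphi$. Its index is
$1/\mu(R)$.
\end{proof}

\subsubsection*{The case $(r,s)=(2,0)$.}
The subgroup $H=R\langle x\rangle$ has index $2$ in $G$ and contains $R$ with
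index $3$. The contribution of $R$ to $\kappa(G)$ is at least
\[ \frac14-\frac19-\frac2{16}=\frac1{72}=\frac{\mu(R)}{12}, \]
so some $k\in R$ has $|\Cent_H(k)|\le|\Cent_G(k)|\le12$. By
Lemma~\ref{lemma:index3}, $H$ is $C_3$, $A_4$ or $C_7\rtimes C_3$. Since $4$
divides $|G|$, we have $H\cong A_4$ and $|G|=24$. Moreover
$\Cent_G(H)\le\Cent_G(x)\le H$, so $\Cent_G(H)=Z(H)=1$. Thus $G$ embeds in
$\Aut(A_4)\cong S_4$, and $G\cong S_4$.

\subsubsection*{The case $(r,s)=(1,2)$.}
The four classes outside $R$ have sizes $20|R|$, $15|R|$, $12|R|$ and $12|R|$.
If $N$ were a normal subgroup with $R<N<G$, then $|N:R|\le30$ would be one of
$13$, $16$, $21$, $25$, $28$, none of which divides $60$. So $G/R$ is simple of
order $60$, and $G/R\cong A_5$.

Let $H$ be the preimage in $G$ of a subgroup $A_4$ of $G/R$, and let $K$ be the
preimage of its normal four-group. An element of $H\setminus K$ lies outside
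$R$ and has order divisible by $3$, so its centralizer in $G$, and hence in
$H$, has order~$3$. An element of $K\setminus R$ has even order, so its
centralizer in $G$ has order~$4$. Lemma~\ref{lemma:index3} now gives
$12|R|=|H|\in\{3,12,21\}$. Hence $R=1$ and $G\cong A_5$, and
Theorem~\ref{thm:main} is proved. \qed

\section{Final remarks}
\label{sec:final}

For $S_4$, the character $\varphi$ is the sum of the sign character and the
irreducible character of degree $2$, and its kernel is the normal four-group.
For $A_5$ it is the sum of the irreducible characters of degrees $4$ and $5$.

The argument does not recover the Feit--Thompson theorem. For instance,
$\mathrm{PSL}(2,7)$ satisfies Lemma~\ref{lemma:character}(b) with
$(r,s)=(1,0)$, and the inequality~\eqref{eq:CS} is then strict. The hypothesis
$\kappa(G)\ge1/4$ selects two pairs $(r,s)$ for which equality is forced, and
this is why the general theorem can be avoided.

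\end{document}
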